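\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\naf}{\mathit{not}\ }
\newcommand{\m}[1]{\mathit{#1}}
\newcommand{\SHOQ}{\ensuremath{\mathcal{SHOQ}}}
\newcommand{\SHOIQ}{\ensuremath{\mathcal{SHOIQ}}}
\newcommand{\SROIQ}{\ensuremath{\mathcal{SROIQ}}}
\newcommand{\NE}[1]{\textsc{N#1ExpTime}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\poly}{\mathrm{poly}}

\title{Reasoning with Two-way Forest Logic Programs\\ and f-hybrid Knowledge Bases over \SROIQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F-hybrid knowledge bases combine \SHOQ{} ontologies with Forest Logic Programs, whose recursive, nonmonotonic rules also apply to unnamed individuals. Feier and Heymans left open how to extend them to \SROIQ, the logic of OWL~2~DL. The obstacle is that inverse roles, nominals, counting and recursion are jointly undecidable. We admit all four features and determine how much recursion can be allowed. The \emph{load} of a group of related roles is the number of predicates that recursion carries across it. Let $a$ and $b$ bound the loads of the counted roles that are, respectively are not, also inverted. Over \SHOIQ, satisfiability is \NE{}-complete if $a=0$ and $b\le1$, \NE{2}-complete if $a=0$ and $b\ge2$, Ackermann-complete if $a=1$ and $b\le1$, and undecidable in all other cases. Over \SROIQ{} the first two cases become \NE{2}-complete and \NE{3}-complete, and the others do not change. The classification is the same for finite models. The decidable classes need no DL-safety, stratification or linearity, and they do not limit recursion through transitive roles.
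\end{abstract}

\section{Introduction}

Description Logics (DLs) and logic programs have complementary strengths, and many formalisms combine them. When the DL is as rich as OWL, decidability is usually obtained from a safety condition under which rules derive facts only about named individuals. This is the case for DL-safe rules \citep{mss}, $\mathcal{DL}$+\emph{log} \citep{rosati} and decidable MKNF knowledge bases \citep{mr}. Open Answer Set Programming instead lets rules range over an arbitrary universe and restricts their shape. \citet{fh} proved that satisfiability is decidable for \emph{Forest Logic Programs} (FoLPs), whose rules are tree-shaped, and paired these programs with \SHOQ{} ontologies in \emph{f-hybrid knowledge bases}. They ended with the problem of extending the approach towards \SROIQ. The main missing feature is inverse roles.

\begin{example}\label{ex:trust}
Take an ontology with the axioms $\m{knows}^-\sqsubseteq\m{knows}$, $\m{Founder}\equiv\{\m{ann}\}\sqcup\{\m{bob}\}$ and $\m{Founder}\sqsubseteq{\le}1\,\m{knows}.\top$, together with the rules
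\begin{align*}
\m{trusted}(X)&\gets\m{Founder}(X)\\
\m{trusted}(X)&\gets\m{knows}(X,Y),\m{trusted}(Y),\m{knows}(X,Z),\m{trusted}(Z),Y\ne Z\\
\m{suspect}(X)&\gets\naf\m{trusted}(X).
\end{align*}
The first non-founder to become trusted must know both founders. They then know nobody else, so at most three individuals are trusted. This inference needs nominals, counting, inverses and the minimality of answer sets. Without minimality, any ring of acquaintances could vouch for itself.
\end{example}

The same four features make the $\mu$-calculus undecidable \citep{bp}. Its standard decidable fragments give up one of inverses, nominals and counting altogether \citep{blmv}. So do the corresponding rule languages: FoLPs lack inverses, conceptual logic programs lack constants \citep{colp}, and guarded hybrid knowledge bases lack at-most restrictions \citep{ghybrid}.

We show that none of the features has to be given up. We allow inverses in the ontology and in the rules, and group the binary predicates into \emph{channels} according to how they are used together. The \emph{load} of a channel is the number of unary predicates that recursion carries across it. In Example~\ref{ex:trust}, the channel $\{\m{knows}\}$ has load~1. Only channels that are subject to counting matter. Let $\K(a,b)$ be the class of knowledge bases in which such a channel has load at most $a$ if it is also used inversely, and at most $b$ if it is not.

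\begin{theorem}\label{thm:main}
For all $a,b\in\mathbb N\cup\{\infty\}$, both satisfiability and finite satisfiability in $\K(a,b)$ have the following complexity.
\begin{center}\upshape
\begin{tabular}{lll}
\hline
 & ontology in \SHOIQ & ontology in \SROIQ\\
\hline
$a=0$, $b\le1$ & \NE{}-complete & \NE{2}-complete\\
$a=0$, $b\ge2$ & \NE{2}-complete & \NE{3}-complete\\
$a=1$, $b\le1$ & Ackermann-complete & Ackermann-complete\\
all other $a,b$ & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The theorem has three main consequences.
\begin{itemize}
\item The decidable class $\K(0,\infty)$ contains every \SROIQ{} ontology and every FoLP, and so provides the extension that Feier and Heymans sought, apart from datatypes. In $\K(0,1)$, the rules add nothing to the worst-case complexity of the ontology language.
\item Non-linear recursion can even pass through roles that are both counted and inverted, as in Example~\ref{ex:trust}. Reasoning in $\K(1,1)$ is equivalent to Petri net reachability, also over infinite models.
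\item These two maximal decidable classes cannot be merged. Already $\K(1,2)$ is undecidable, although its channels of load~2 are used in one direction only.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:lang} defines the language and the load. Section~\ref{sec:alg} gives the decision procedures and Section~\ref{sec:lower} the lower bounds. Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and conclude. Every proof that is only sketched in the main text is given in full in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Terms are constants or variables, and predicates are unary or binary. A \emph{program} $P$ is a finite set of rules $\alpha\gets B$, constraints ${}\gets B$ and \emph{free rules} $\alpha\lor\naf\alpha\gets{}$. Here $\alpha$ is an atom and $B$ is a set of atoms, negated atoms and inequalities. A predicate is \emph{free} if it has a free rule whose arguments are distinct variables.

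A \emph{universe} $U$ is a nonempty countable set containing the constants, and $P_U$ is the grounding of $P$ over $U$. Let $M$ be a set of ground atoms. The \emph{reduct} of $P_U$ by $M$ contains the fact $\alpha$ for every free rule with $\alpha\in M$, and the positive part of every rule whose negated atoms and inequalities are true in $M$. If $M$ is the least model of the reduct and violates no constraint, then $M$ is an \emph{answer set} of $P_U$ and $(U,M)$ is an \emph{open answer set} of $P$.

A \emph{role} is a binary predicate $f$ or its inverse $f^-$, and $f^-(s,t)$ stands for $f(t,s)$. We use the standard definitions of \SHOIQ{} and \SROIQ{} \citep{hks}. Transitivity, symmetry and asymmetry of $R$ are read as $R\circ R\sqsubseteq R$, as $R^-\sqsubseteq R$, and as disjointness of $R$ and $R^-$. A role is \emph{non-simple} if the role inclusions place a composition of two or more roles below it. Only simple roles may occur in number restrictions, $\mathsf{Self}$ concepts and disjointness axioms. Like \citet{fh}, we write numbers in unary and interpret individuals as themselves. We do not consider datatypes.

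We rely on three known results.
\begin{description}
\item[(F1)] For every role $R$ of a \SROIQ{} ontology one can construct in exponential time a finite automaton $\mathcal A_R$ over roles with the following property. In the least extension of an interpretation that satisfies the role inclusions, $R(x,y)$ holds iff the given interpretation has a path from $x$ to $y$ accepted by $\mathcal A_R$ \citep{hks,kazakov}. For \SHOIQ{} the construction is polynomial.
\item[(F2)] Let $A\in\{-1,0,1\}^{e\times v}$ and $\mathbf c\in\{0,1\}^e$. Every solution of $A\mathbf x=\mathbf c$ over $\mathbb N$ is the sum of a solution whose entries add up to at most $(v+2)^e$ and a solution of $A\mathbf x=\mathbf0$, both over $\mathbb N$ \citep{pottier}. Solvability over $\mathbb N$ is in NP \citep{papa}.
\item[(F3)] Reachability in Petri nets, equivalently in vector addition systems with states (VASS), is Ackermann-complete \citep{ls,co,leroux}.
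\end{description}

\section{Two-way Forest Logic Programs and f-hybrid Knowledge Bases}\label{sec:lang}

\begin{definition}
A \emph{two-way FoLP} consists of free rules, constraints ${}\gets p(s)$ and ${}\gets f(s,t)$, and \emph{unary} and \emph{binary rules}
\[
p(s)\gets\beta(s),\ (\gamma_m(s,t_m),\delta_m(t_m))_{1\le m\le k},\ \psi
\qquad\qquad
f(s,t)\gets\beta(s),\gamma(s,t),\delta(t).
\]
Here $\beta,\delta,\delta_m$ are sets of possibly negated unary predicates, $\gamma,\gamma_m$ are sets of possibly negated roles, and $\psi$ is a set of inequalities $t_i\ne t_j$ with $i\ne j$. In every rule, those of the terms $s,t,t_m$ that are variables are distinct. If $t_m$ is a variable then $\gamma_m$ contains an unnegated role, and likewise for $t$ and $\gamma$. A pair $(\gamma_m,\delta_m)$ with $\gamma_m\ne\emptyset$ is a \emph{slot}.
\end{definition}

FoLPs are the two-way FoLPs without inverses. A constraint with a longer body abbreviates a rule with a fresh head predicate and a constraint on that predicate.

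\begin{definition}\label{def:kb}
An \emph{f-hybrid knowledge base} $\langle\Sigma,P\rangle$ consists of an ontology $\Sigma$ and a two-way FoLP $P$. The concept and role names of $\Sigma$ are its \emph{DL predicates}. A non-simple role $R$ may occur in $P$ only in slots with $\gamma_m=\{R\}$ whose term $t_m$ occurs in no inequality.

A \emph{model} is a triple $(U,\mathcal I,M)$, where $U$ is a universe, $\mathcal I$ is a model of $\Sigma$ with domain $U$, and $M$ is an answer set of the following program. Delete from $P_U$ each rule in which a DL literal, evaluated in $\mathcal I$, makes the head true or the body false, and remove the DL literals from the other rules. A unary predicate is \emph{(finitely) satisfiable} if it is nonempty in some (finite) model.
\end{definition}

This is the semantics of \citet{fh}. Their definition lacks the condition on non-simple roles, but some such condition is needed even for \SHOQ. Without it, rules with inequalities define number restrictions on transitive roles, which are undecidable in the presence of role hierarchies \citep{hst}.

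\begin{definition}\label{def:channel}
The \emph{channels} of $\langle\Sigma,P\rangle$ are the classes of the least equivalence on binary predicates that links
\begin{itemize}
\item the binary predicates of any one slot, and those of any one binary rule;
\item the predicates of $\gamma_i$ and $\gamma_j$, whenever $\psi$ contains an inequality $t_i\ne t_j$ between variables;
\item the predicates of $R$ and $S$, whenever $\Sigma$ declares them disjoint or contains $R\sqsubseteq S$ with $S$ simple.
\end{itemize}
A channel is \emph{counted} if one of its members occurs in a number restriction, or in a slot whose term occurs in an inequality between variables. It is \emph{two-way} if one of its members occurs inverted in $\Sigma$ or $P$, and \emph{one-way} otherwise. It is \emph{critical} if it is both counted and two-way.
\end{definition}

Every slot and every binary rule thus belongs to one channel. The \emph{dependency graph} has as vertices the predicates that are neither free nor DL predicates. It has an arc from the head predicate of a rule to each predicate that occurs positively in the body. A positive body literal is \emph{recursive} if its predicate is in the same strongly connected component as the head predicate.

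\begin{definition}\label{def:load}
A channel $K$ \emph{carries}
\begin{itemize}
\item the head predicate of every unary rule that has a recursive literal in a slot of $K$, and
\item the predicate of every recursive unary literal in a slot or a binary rule of $K$.
\end{itemize}
Its \emph{load} is the number of predicates it carries. A knowledge base is in $\K(a,b)$ if its critical channels have load at most $a$ and its counted one-way channels have load at most $b$.
\end{definition}

Loads can be computed in polynomial time. They do not limit the number of recursive predicates, or mutual recursion across different channels, or cycles through negation. A non-simple role forms an uncounted channel of its own. Recursion through it is therefore unrestricted, even if it has subroles that are counted and inverted.

As in \citet{fh}, the ontology can be absorbed into the program. A \emph{basic program} is a constant-free two-way FoLP that may also contain rules $p(X)\gets f(X,X)$ with $f$ free. It comes with a unary \emph{goal} predicate and a set of free unary predicates called \emph{singletons}. It is \emph{satisfiable} if it has an open answer set in which the goal is nonempty and each singleton holds for exactly one element.

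\begin{proposition}\label{prop:basic}
From a knowledge base in $\K(a,b)$ and a unary predicate $p$, one can compute a basic program in $\K(a,b)$ that is (finitely) satisfiable iff $p$ is. This takes polynomial time for \SHOIQ{} and exponential time for \SROIQ.
\end{proposition}
\begin{proof}[Proof sketch]
Concepts become non-recursive predicates and constants become singletons. Inclusions into non-simple roles are replaced by constraints that run the automata of (F1). See Appendix~\ref{app:basic}.
\end{proof}

\section{An Algorithm for Two-way Forest Logic Programs}\label{sec:alg}

Two-way FoLPs lack the forest model property. We therefore cut an answer set into small pieces, called stars, and study how stars can be glued together. Some edges constrain both of their ends and must be matched one to one. We show that all other edges can be directed to a bounded set of elements. What remains is a counting problem if $a=0$, and a scheduling problem if $a=1$.

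Fix a basic program $P$. We assume that it contains a fact $\m{top}(X)\gets{}$, so that every element has a unary atom. Let $k\ge1$ bound the number of slots in a rule. Let $n$ be the size of $P$, taken to be at least $k$ and at least the total number of slots and unary predicates.

\subsection{Stars and Assemblies}

An element $y\ne x$ \emph{fills} the slot $(\gamma,\delta)$ at $x$ if $\gamma(x,y)$ and $\delta(y)$ are true. The \emph{threshold} of a slot is $k$ if its channel is counted, and $1$ otherwise. Once a slot has that many fillers, further ones make no new rule body satisfiable.

Let $J$ be a set of ground atoms and $E$ a set of unary atoms. We define inductively when an atom of $J$ \emph{follows from $E$ in $J$}. It does so if its predicate is free. It also does so if it is the head of a ground rule whose body is true in $J$, whose recursive unary atoms are in $E$, and whose recursive binary atoms follow from $E$.

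A \emph{type} $\tau$ consists of a nonempty list $p_1,\dots,p_{|\tau|}$ of distinct unary predicates, a set of binary predicates called its \emph{loops}, and a set of slots called \emph{open}. An element $x$ of this type has the atoms $p_j(x)$, to be derived in the listed order, and the atom $f(x,x)$ for each loop $f$. A \emph{label} of a channel $K$ is a nonempty set $\ell$ of roles over $K$, without inverses if $K$ is one-way. We write $\ell^-$ for the set of their inverses.

An \emph{edge} $(\tau,\ell,\tau')$ describes the interpretation with elements $x$ and $y$ of types $\tau$ and $\tau'$, joined by the atoms $\ell(x,y)$. It is \emph{legal} if the binary rules and binary constraints hold on $(x,y)$ and $(y,x)$, and the atoms $\ell(x,y)$ follow from the unary atoms. A type is \emph{legal} if the same holds for $(x,x)$ and the loops. The edge is \emph{harmless} if every slot that $x$ fills at $y$ is open in $\tau'$.

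\begin{definition}\label{def:star}
A \emph{star} consists of a type $\tau$ and a finite list of \emph{ports}. A port $\pi$ has a label $\ell_\pi$ of some channel and a type $\tau_\pi$. For each predicate $p$ in the list of $\tau$, it also specifies which predicates in the list of $\tau_\pi$ are \emph{needed} by $p$. The star describes the interpretation with a centre $x$ of type $\tau$ and, for each port, a separate neighbour $y_\pi$ of type $\tau_\pi$ with the atoms $\ell_\pi(x,y_\pi)$. We require the following.
\begin{description}
\item[(S1)] The type $\tau$ and all edges $(\tau,\ell_\pi,\tau_\pi)$ are legal.
\item[(S2)] The unary rules and unary constraints hold at $x$. A slot is open in $\tau$ iff the number of neighbours filling it reaches its threshold.
\item[(S3)] Each $p_j(x)$ follows from $p_1(x),\dots,p_{j-1}(x)$ and the atoms of neighbours that it needs.
\item[(S4)] If $p$ needs $q$ from a port in channel $K$, then $K$ carries both $p$ and $q$.
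\end{description}
A port is \emph{harmless} if its edge is.
\end{definition}

\begin{definition}\label{def:assembly}
An \emph{assembly} assigns a star to every element $x$ of a countable set $U$, and a \emph{target} $\pi(x)\in U$ to every port $\pi$ of $x$, subject to the following conditions.
\begin{description}
\item[(A1)] The target $\pi(x)$ differs from $x$ and has type $\tau_\pi$. Ports of $x$ in the same channel have distinct targets.
\item[(A2)] Let $\pi$ be a port of $x$ in a two-way channel $K$. If $\pi(x)$ has a $K$-port with target $x$, the label of that port is $\ell_\pi^-$. Otherwise $\pi$ is harmless.
\item[(A3)] Each singleton holds for exactly one element, and the goal holds for some element.
\item[(A4)] There is no infinite chain of dependencies, where $p_j(x)$ \emph{depends} on $p_{j-1}(x)$ and on every atom $q(\pi(x))$ that it needs.
\end{description}
\end{definition}

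\begin{proposition}[soundness]\label{prop:sound}
If $P$ has a (finite) assembly, then $P$ is (finitely) satisfiable.
\end{proposition}
\begin{proof}[Proof sketch]
Take the union of all types and labels. An element may acquire neighbours that its star does not mention, but these fill only open slots. See Appendix~\ref{app:sound}.
\end{proof}

\begin{proposition}[completeness]\label{prop:complete}
If $P$ is (finitely) satisfiable, then it has a (finite) assembly with at most $n^2$ ports per element.
\end{proposition}
\begin{proof}[Proof sketch]
Each element keeps the fillers of each slot up to the threshold, and the neighbours used to derive its unary atoms. See Appendix~\ref{app:complete}.
\end{proof}

\subsection{Hubs and Plans}

A port of $x$ is \emph{paired} if its channel $K$ is critical and its target has a $K$-port back to $x$, its \emph{partner}. All other ports are \emph{loose}.

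Every loose port is harmless. In a one-way channel, the edge lets $x$ fill no slot at the target. In a two-way channel without a port back, (A2) applies. In the remaining case the channel is uncounted and there is a port back. That port alone reaches the threshold of every slot it fills, so these slots are open by (S2).

A \emph{hub set} of an assembly is a set of elements that contains the targets of all loose ports, the instances of all singletons, and an instance of the goal.

\begin{proposition}[small hub sets]\label{prop:hubs}
If $P$ is (finitely) satisfiable, it has a (finite) assembly with at most $n^3$ ports per element and a hub set of size at most
\begin{enumerate}
\item[(i)] $2^{\poly(n)}$, if $P\in\K(1,1)$;
\item[(ii)] $2^{2^{\poly(n)}}$, if $P\in\K(0,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof sketch]
A loose port that serves only one atom can be redirected to one of the first elements of the right type that derive what the atom needs. This gives (i). If a port serves several atoms, there may be no element that is earliest for all of them. For (ii) we therefore add new targets. By (F2), the elements whose stars cannot be multiplied are at most doubly exponential in number, and we treat them like constants. See Appendix~\ref{app:hubs}.
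\end{proof}

From now on, let every critical channel have load at most~1. If a critical channel $K$ carries a predicate, call it $q_K$. A paired port is \emph{receiving} if something is needed from it, \emph{sending} if its partner is receiving, and \emph{idle} otherwise. We call this its \emph{sign}. By (S4), a receiving port from $x$ to $y$ says exactly that $q_K(x)$ needs $q_K(y)$. By (A4), no port is therefore both receiving and sending.

\begin{definition}\label{def:plan}
Let $H$ be a finite set of hub names. A \emph{tag} is a hub name or one of $n^6+1$ colours. A \emph{tagged star} is a star with at most $n^3$ ports in which the centre and every port have a tag, and every port is marked as loose or as paired with a sign. A \emph{plan} is a set of tagged stars such that the following hold.
\begin{description}
\item[(P1)] In each star, the centre and the ports of any one channel have pairwise distinct tags.
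\item[(P2)] Each hub name tags the centre of exactly one star, called a \emph{hub}. Every loose port is harmless and has the tag and type of a hub. If two hubs have loose ports to each other in the same two-way channel, their labels are inverse.
\item[(P3)] Paired ports lie in critical channels. Such a port in channel $K$ is receiving iff something is needed from it, and sending only if the centre has $q_K$.
\item[(P4)] Each singleton holds at the centre of exactly one star, which is a hub. The goal holds at some hub.
\end{description}
\end{definition}

The \emph{kind} of a paired port consists of the type and tag of the centre, and the label, type, tag and sign of the port. The \emph{opposite} kind exchanges the two ends, inverts the label, and exchanges sending with receiving. By (P1), a star has at most one port of each kind, and never two ports of opposite kinds.

A \emph{realization} of a plan is a countable set of elements with stars from the plan, each hub being used exactly once, together with a bijection between the ports of each kind and those of the opposite kind. The target of a paired port is the owner of the port matched with it. The target of a loose port is the hub named by its tag.

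\begin{lemma}\label{lem:glue}
Every assembly with at most $n^3$ ports per element and a finite hub set $H$ can be tagged so that it realizes a plan with hub names $H$. Conversely, every realization of a plan satisfies (A1)--(A3).
\end{lemma}
\begin{proof}
The graph of paired ports has degree at most $n^3$. Colour it greedily so that distinct elements at distance at most two have different colours. Tag the elements of $H$ by themselves, the other elements by their colours, and each port by the tag of its target. A target outside $H$ is reached by a paired port, so (P1) holds. The other conditions are immediate.

Conversely, (A1) follows from (P1), since a target has the type and tag of its port, and (A3) follows from (P4). Paired ports satisfy (A2) by construction. Consider a loose port from $x$ to a hub $h$ in a two-way channel $K$. It is harmless. If $h$ has a $K$-port back to $x$, that port is not paired, as otherwise $x$ would have two $K$-ports with the tag of $h$. So it is loose, $x$ is a hub, and the labels are inverse by (P2).
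\end{proof}

With $h\ge1$ hub names there are at most $(2h)^{\poly(n)}$ tagged stars, and one can check in time $(2h)^{\poly(n)}$ whether a set of them is a plan. It remains to decide whether a given plan has a (finite) realization that satisfies (A4).

\subsection{Critical Channels of Load Zero}

\begin{proposition}\label{prop:zero}
(Finite) satisfiability of basic programs is in \NE{} for $\K(0,1)$ and in \NE{2} for $\K(0,\infty)$.
\end{proposition}
\begin{proof}
Guess a plan with as many hubs as Proposition~\ref{prop:hubs} allows. By (S4), nothing is needed from a paired port, so only atoms of hubs are ever needed. Hence a realization satisfies (A4) iff the dependencies among the atoms of the hubs are acyclic. This can be read off the plan.

A realization exists iff the stars can be given multiplicities in $\mathbb N\cup\{\infty\}$, equal to $1$ for hubs, such that opposite kinds have equally many ports. Guess the stars of infinite multiplicity, taking none for finite satisfiability. Check that a kind occurs in one of them iff its opposite does. The remaining kinds give linear equations over $\mathbb N$. By (F2), these can be solved in nondeterministic time polynomial in the size of the plan.
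\end{proof}

\subsection{Critical Channels of Load One}

Now the bijections must also respect time: a receiving port has to be matched with a sending port whose atom is derived earlier. Since nothing else passes between the two ports, sending ports of the same kind are interchangeable once they have sent. We can therefore count them with tokens.

The Petri net of a plan is defined as follows.
\begin{itemize}
\item A star $\sigma$ with list $p_1,\dots,p_l$ has transitions $(\sigma,0),\dots,(\sigma,l+1)$. Step $0$ creates an element, step $j$ derives $p_j$ for $1\le j\le l$, and step $l+1$ retires the element. Consecutive steps are joined by a place. If $\sigma$ is a hub, step $0$ consumes the token of a private place. These private places have one token each initially, and all other places are empty.
\item Each pair of opposite kinds has a place. A sending port in channel $K$ puts a token there at the step that derives $q_K$. A receiving port takes one at the step that derives $q_K$. Of two opposite idle kinds, a fixed one puts a token at step $0$ and the other takes one at the last step.
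\item Each unary atom of a hub has a \emph{flag} place, which gets a token when the atom is derived. A step that needs this atom through a loose port takes the token and puts it back.
\end{itemize}
A finite or infinite run is \emph{complete} if, for every place other than a flag, the number of tokens taken equals the number supplied, including initial ones. These numbers lie in $\mathbb N\cup\{\infty\}$.

\begin{lemma}\label{lem:net}
A plan has a (finite) realization satisfying (A4) iff its net has a (finite) complete run.
\end{lemma}
\begin{proof}
Given the realization, let each step of an element wait for its previous step and for the atoms it needs. For each matched pair of idle ports, let the taking step also wait for the putting step. Initial steps wait for nothing and nothing waits for last steps, so by (A4) there is no infinite waiting chain. By K\H{o}nig's lemma, each step waits transitively for only finitely many others. The steps can thus be listed in a sequence of length at most $\omega$ that respects waiting. In this sequence each flag is set before it is read, and every other token taken corresponds bijectively to one supplied earlier. So the sequence is a complete run.

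Conversely, in a complete run all transitions of a star $\sigma$ fire equally often, and those of a hub fire once. Let their $m$th firings be the steps of the $m$th element with star $\sigma$. These steps occur in the right order. On the place of two opposite kinds, match the $m$th token put with the $m$th token taken. This defines a realization in which each atom depends only on atoms derived earlier in the run.
\end{proof}

\begin{proposition}\label{prop:one}
(Finite) satisfiability of basic programs in $\K(1,1)$ is decidable in Ackermannian time.
\end{proposition}
\begin{proof}
Try all plans within the bound of Proposition~\ref{prop:hubs}(i). A finite run is complete iff it ends with one token on every flag and none elsewhere. This is a reachability question.

For arbitrary runs, we claim that a complete run exists iff there are a reachable marking $\mathbf m$ and a possibly empty firing sequence $w$ from $\mathbf m$ to some $\mathbf m'\ge\mathbf m$ such that
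\begin{equation}\label{eq:loop}
\text{every non-flag place from which $w$ takes no token is empty in $\mathbf m'$.}
\end{equation}
Given these, repeat $w$ forever. A place from which $w$ takes tokens loses, and hence receives, infinitely many. Any other non-flag place is empty in $\mathbf m$ and stays empty. So the run is complete.

Conversely, for a finite complete run take $w$ empty. In an infinite complete run, a non-flag place that loses only finitely many tokens is empty from some point on. Beyond all these points, choose infinitely many positions such that every other non-flag place loses a token between any two of them. Dickson's lemma gives an earlier and a later position with markings $\mathbf m\le\mathbf m'$. This proves the claim.

The condition is tested by a VASS with two copies of each place. It first simulates the net on both copies. It then simulates $w$ on the second copy only, recording in its state the places from which tokens are taken. Finally it may remove tokens from both copies of a place at once, or from the second copy alone, but only for flags and recorded places. It can reach the zero vector in this last phase iff the condition holds. The number of plans and the size of the VASS are elementary, so (F3) applies.
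\end{proof}

Propositions~\ref{prop:basic}, \ref{prop:zero} and~\ref{prop:one} give all upper bounds of Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}

Already with the empty program, both general and finite satisfiability are \NE{}-hard for \SHOIQ{} \citep{tobies} and \NE{2}-hard for \SROIQ{} \citep{kazakov}. This settles the first row of Theorem~\ref{thm:main}. In all the reductions below, positive instances have finite models, so they too apply to both problems.

\subsection{One Recursive Predicate}

The next reduction adapts the encoding of counter machines used by \citet{data} and \citet{cw}.

\begin{proposition}\label{prop:ack}
(Finite) satisfiability in $\K(1,0)$ over \SHOIQ{} is Ackermann-hard, even for a fixed program with one recursive predicate.
\end{proposition}
\begin{proof}
Consider a VASS in which every transition increments or decrements one counter. By (F3), it is Ackermann-hard to decide whether it has a run between two given distinct states that starts and ends with all counters zero.

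Let $\Sigma$ label each element with one transition, and accordingly with $\m{Inc}$ or $\m{Dec}$. It says that $\m{prev}$ is a bijection from $U\setminus\{\m{first}\}$ onto $U\setminus\{\m{last}\}$ along which the states of the transitions fit. It says that $\m{src}$ is a bijection from $\m{Dec}$ onto $\m{Inc}$ that preserves the counter. Finally, $\m{first}$ is an increment leaving the initial state, and $\m{last}$ enters the final state. The program is
\begin{align*}
\m{ok}(\m{first})&\gets{} &
\m{ok}(X)&\gets\m{Inc}(X),\m{prev}(X,Y),\m{ok}(Y)\\
&\gets\naf\m{ok}(X) &
\m{ok}(X)&\gets\m{Dec}(X),\m{prev}(X,Y),\m{ok}(Y),\m{src}(X,Z),\m{ok}(Z).
\end{align*}
In a model, every element reaches $\m{first}$ along $\m{prev}$. The universe is therefore a single finite path from $\m{first}$ to $\m{last}$. Moreover $\m{src}(x)$ precedes $x$ on this path, since otherwise $\m{ok}(x)$ would depend on itself. So no counter becomes negative, and all end at zero. Conversely, a run gives a model in which $\m{src}$ maps the $i$th decrement of each counter to its $i$th increment.
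\end{proof}

\subsection{Waiting Systems}

The remaining reductions use recursion only to say that some events happen before others. A \emph{waiting system} consists of an ontology $\Sigma$, a set of role names called \emph{wires}, a finite set of \emph{events}, and finitely many \emph{conditions}
\[
e'(x)<e(x)\qquad\text{or}\qquad e'(f(x))<e(x),
\]
where $e,e'$ are events and $f$ is a wire. The ontology consists of concept inclusions and of role inclusions with a composition on the left. It declares each wire $f$ functional and may declare $f^-$ functional. Otherwise it uses $f$ only in existential and value restrictions and, uninverted, inside the compositions.

A \emph{solution} is a countable model of $\Sigma$ with a time $e(x)\in\mathbb N$ for every event $e$ and element $x$, such that each condition holds wherever it is defined. The \emph{weight} of a wire is the number of conditions that mention it.

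\begin{lemma}\label{lem:wait}
Suppose that the wires occurring inverted in $\Sigma$ have weight at most $a$, and the others at most $b$. One can compute in polynomial time a knowledge base in $\K(a,b)$ and a concept that is (finitely) satisfiable iff the system has a (finite) solution. The knowledge base is over \SHOIQ{} if $\Sigma$ has no role inclusions.
\end{lemma}
\begin{proof}
We subdivide every wire edge by a relay element and mark the original elements by a concept $\m{Main}$. Replace each wire $f$ by two functional roles $f_1$ and $f_2$, which are inverse functional if $f$ is. Let $f_1$ lead from $\m{Main}$ to $\neg\m{Main}\sqcap\exists f_2.\top$, and $f_2$ from $\neg\m{Main}$ to $\m{Main}$. Elsewhere in $\Sigma$, read $f$ as $f_1\circ f_2$, using nested restrictions in concepts. Relativize the concept inclusions to $\m{Main}$, and confine all individuals and all other roles to $\m{Main}$. Subdividing edges and restricting to $\m{Main}$ then translate between models of the two ontologies.

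Add the axioms $\m{Dom}_f\equiv\exists f_1.\top$. For each condition $c$ of the form $e'(f(x))<e(x)$, add the rules
\begin{align*}
u_c(X)&\gets\m{Main}(X),e'(X) & u_c(X)&\gets f_2(X,Y),u_c(Y)\\
v_c(X)&\gets\naf\m{Main}(X),u_c(X) & v_c(X)&\gets f_1(X,Y),v_c(Y)\\
v_c(X)&\gets\m{Main}(X),\naf\m{Dom}_f(X).
\end{align*}
Each event $e$ has one rule with head $e(X)$. Its body contains $\m{Main}(X)$, the atom $e'(X)$ for each condition $e'(x)<e(x)$, and $v_c(X)$ for each other condition $c$ with right side $e(x)$. Finally add the constraints ${}\gets\m{Main}(X),\naf e(X)$.

Once the DL literals are evaluated, the rules are positive. They derive all events at all elements of $\m{Main}$ iff suitable times exist: use the stages of the derivation in one direction and induction on time in the other. Every channel is a single role. The role $f_1$ carries only predicates $v_c$, and $f_2$ only predicates $u_c$, for conditions $c$ that mention $f$. These roles occur inverted only if $f$ does. The required concept is $\m{Main}$.
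\end{proof}

\subsection{Timelines}

Let $\mathcal N$ be a set of integers greater than~1. A \emph{timeline for $\mathcal N$} is a waiting system with concepts $D$, $\m{First}$, $\m{Last}$ and events $\m{early}$, $\m{late}$ that has two properties.
\begin{description}
\item[(T1)] In every solution, $D$ can be listed as $x_1,\dots,x_N$ with $N\in\mathcal N$, so that $\m{First}$ and $\m{Last}$ hold in $D$ exactly at $x_1$ and $x_N$ respectively, and
\[
\m{late}(x_i)<\m{late}(x_{i+1}),\qquad\m{late}(x_i)<\m{early}(x_{i+2}).
\]
\item[(T2)] For each $N\in\mathcal N$ there is a finite solution with $|D|=N$ in which $\m{early}(x_{i+1})<\m{late}(x_i)$ for all $i<N$.
\end{description}
By (T1), $\m{early}(x_j)<\m{late}(x_i)$ implies $j\le i+1$. By (T2), the case $j=i+1$ is possible. In what follows, each wire is total on its stated domain and undefined elsewhere.

\begin{lemma}\label{lem:line}
There is a timeline for $\{2,3,\dots\}$ without role inclusions whose wires have weight~1.
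\end{lemma}
\begin{proof}
Let $\m{First}$ and $\m{Last}$ be nominals in $D$. The wire $\m{prev}$ is a bijection from $D\setminus\m{First}$ onto $D\setminus\m{Last}$ that flips a concept $\m{Odd}$. The wire $\m{skip}$ is an injection from $D\setminus(\m{First}\sqcup\exists\m{prev}.\m{First})$ into $D$ that preserves $\m{Odd}$. The conditions are
\[
\m{late}(\m{prev}(x))<\m{late}(x),\qquad\m{late}(\m{skip}(x))<\m{early}(x),\qquad\m{early}(x)<\m{late}(x).
\]
The first makes $D$ a finite path $x_1,\dots,x_N$. The others give $\m{skip}(x_i)=x_j$ with $j<i$, so $j\le i-2$ by parity. Injectivity gives $j=i-2$ by induction on $i$, which proves (T1). For (T2) put $\m{early}(x_i)=2i-2$ and $\m{late}(x_i)=2i+1$.
\end{proof}

The next timeline sends no conditions along inverted wires. Those wires only bound cardinalities. Elements are identified instead by ordering them in two opposite ways.

\begin{lemma}\label{lem:tree}
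Given $n\ge1$ in unary, one can construct in polynomial time a timeline for $\{2^L\}$ whose inverted wires have weight~0 and whose other wires have weight~2. Without role inclusions one can take $L=2^n-1$, and in \SROIQ{} one can take $L=2^{2^n}-1$.
\end{lemma}
\begin{proof}
\emph{The tree.} Each \emph{node} has a level between $0$ and $L=2^n-1$, written with $n$ concept names. A nominal is the only node of level $0$, and every other node has a side $i\in\{0,1\}$. The wire $\m{child}_i$ maps each node of level below $L$ to a node of side $i$ on the next level. The wires $\m{parent}_i$ and $\m{count}_i$ map each node of side $i$ to a node of the previous level. Only $\m{count}_i$ occurs inverted, in an axiom that makes it injective. Thus each level is at most twice as large as the one before. The conditions are $r_0(x)<r_1(x)<r_2(x)$, $s_0(x)<s_1(x)<s_2(x)$ and, for $i=0,1$,
\begin{align*}
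r_i(\m{parent}_i(x))&<r_0(x), & r_2(\m{child}_i(x))&<r_{i+1}(x),\\
s_{1-i}(\m{parent}_i(x))&<s_0(x), & s_2(\m{child}_i(x))&<s_{2-i}(x).
\end{align*}
We claim that level $\lambda$ consists of nodes $x_1,\dots,x_{2^\lambda}$ with
\begin{equation}\label{eq:orders}
r_2(x_j)<r_0(x_{j+1})\qquad\text{and}\qquad s_2(x_{j+1})<s_0(x_j).
\end{equation}
This is trivial for level $0$. Assume it for level $\lambda$, and let $\m{parent}_i(\m{child}_i(x_j))=x_{j'}$. Then $r_i(x_{j'})<r_{i+1}(x_j)$, so $j'\le j$. Also $s_{1-i}(x_{j'})<s_{2-i}(x_j)$, so $j'\ge j$. Hence $j'=j$ and the $2^{\lambda+1}$ children are distinct. By the cardinality bound they exhaust the next level. List them as $\m{child}_0(x_1),\m{child}_1(x_1),\m{child}_0(x_2),\dots$. The $r$-times of $\m{child}_i(x_j)$ lie between $r_i(x_j)$ and $r_{i+1}(x_j)$, and its $s$-times lie between $s_{1-i}(x_j)$ and $s_{2-i}(x_j)$. This gives \eqref{eq:orders} for level $\lambda+1$.

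\emph{The leaves.} Let $D$ be level $L$. The concepts $\m{First}$ and $\m{Last}$ are passed down from the root along $\m{child}_0$ and $\m{child}_1$ respectively, and fail at all other children. Add wires $\m{pred}\colon D\setminus\m{First}\to D$ and $\m{succ}\colon D\setminus\m{Last}\to D\setminus\m{First}$. Put $\m{late}=r_2$, and add $\m{early}(x)<r_0(x)$ and, with a new event $e$,
\begin{align*}
r_0(\m{pred}(x))&<\m{early}(x), & \m{early}(\m{succ}(x))&<r_2(x),\\
s_0(\m{pred}(x))&<e(x), & e(\m{succ}(x))&<s_2(x).
\end{align*}
As before, the two orders force $\m{pred}(\m{succ}(x))=x$. Also $r_0(\m{pred}(x))<r_0(x)$, so $\m{pred}$ moves strictly backwards. Hence $\m{succ}$ is injective and moves strictly forwards. Downward induction gives $\m{succ}(x_j)=x_{j+1}$, and so $\m{pred}(x_{j+1})=x_j$. Now $r_2(x_j)<r_0(x_{j+1})<\m{early}(x_{j+2})$, which proves (T1).

For (T2), take the full binary tree with $\m{count}_i=\m{parent}_i$. Give the $r$-events positive even times along a left-to-right depth-first traversal, and the $s$-events along a right-to-left one. Put $\m{early}(x_{j+1})=r_0(x_j)+1$ and $e(x_{j+1})=s_0(x_j)+1$, and give these two events time $0$ elsewhere.

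\emph{Longer counters.} In \SROIQ{} we use counters with $2^n$ bits, in the manner of \citet{kazakov}. Attach to each node a full binary tree of depth $n$, built from functional and inverse functional roles $d_0,d_1$. Its leaves hold the bits of the level. Local axioms in this tree mark the leaves whose less significant bits are all $1$, or all $0$, and tell the node whether its level is $0$ or $L$. For each of the wires $f=\m{child}_i,\m{parent}_i,\m{count}_i$, add the regular inclusions
\[
d^-\circ f\circ d\sqsubseteq w^f_1,\qquad d^-\circ w^f_j\circ d\sqsubseteq w^f_{j+1}\qquad(d\in\{d_0,d_1\},\ 1\le j<n).
\]
Then $w^f_n$ links corresponding bits of $x$ and $f(x)$, and in the intended model it links nothing else. Value restrictions on $w^f_n$ express the required increment or decrement. The new elements carry no wires, and the rest of the proof is unchanged.
\end{proof}

\subsection{From Timelines to Grids}

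\begin{lemma}\label{lem:mirror}
Suppose that, in the solutions of a system containing a timeline, a concept $I$ denotes a nonempty initial segment $\{x_1,\dots,x_m\}$ of $D$, and $\m{End}$ denotes $\{x_m\}$. Two new uninverted wires $g,h$ of weight~2 can be forced to satisfy $g(x_i)=x_{m+1-i}$ for $i\le m$, and $h(g(x_i))=x_{i+1}$ for $i<m$. Solutions as in (T2) extend to the new system after rescaling their times.
\end{lemma}
\begin{proof}
Let $g\colon I\to I$ and $h\colon I\setminus\m{First}\to I$, and require that $g(x)\in\m{First}$ iff $x\in\m{End}$. With new events $c,c'$, add
\begin{align*}
\m{early}(h(x))&<c(x), & c(g(x))&<\m{late}(x),\\
\m{late}(g(x))&<c'(x), & c'(h(x))&<\m{late}(x).
\end{align*}
By (T1), the index of $h(g(x_i))$ is at most $i+1$, and the index of $g(h(x_i))$ is less than $i$.

Put $z_1=x_1$ and $y_i=g(z_i)$, and let $z_{i+1}=h(y_i)$ as long as $z_i\ne x_m$. The indices of the $y_i$ strictly decrease. Hence the sequence $(z_i)$ has no repetitions and ends at $x_m$. Each of its steps raises the index by at most one, so $z_i=x_i$ for all $i$. Thus $y_1,\dots,y_m$ is a strictly decreasing sequence in $I$, and $y_i=x_{m+1-i}$.

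Conversely, take a solution as in (T2) and replace each time $t$ by $2t+2$. Define $g$ and $h$ as in the statement. Put $c(g(x_i))=\m{early}(x_{i+1})+1$ for $i<m$, and $c'(x)=\m{late}(g(x))+1$ for $x\in I$. Give $c$ and $c'$ time $0$ elsewhere.
\end{proof}

\begin{proposition}\label{prop:hard}
Over \SHOIQ, (finite) satisfiability is undecidable in $\K(1,2)$ and in $\K(2,0)$. In $\K(0,2)$ it is \NE{2}-hard over \SHOIQ{} and \NE{3}-hard over \SROIQ.
\end{proposition}
\begin{proof}
Start with a timeline and apply Lemma~\ref{lem:mirror} with $I=D$, obtaining $g_1$ and $h_1$. Through nested restrictions, the ontology can now refer to $\m{next}(x_i)=h_1(g_1(x_i))=x_{i+1}$. It can thus require a new concept $I$ to be some initial segment $\{x_1,\dots,x_m\}$ with $1\le m<N$, and mark its end. A second application of the lemma gives $g_2$. With $w=N-m$, the ontology can then refer to
\[
\m{up}(x_i)=g_1(g_2(x_i))=x_{i+w}\qquad(i\le m).
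\]

Let $\m{Right}$ hold at $x_N$ and nowhere else in $D\setminus I$. Let $\m{Left}$ hold at $x_1$, and at $x_{i+1}$ iff $\m{Right}$ holds at $x_i$. Require that $x$ and $\m{up}(x)$ agree on both concepts. Then $\m{Right}$ marks the indices congruent to $N$ modulo $w$. As $\m{Left}$ holds at $x_{1+w}$, it follows that $w$ divides $N$. So $D$ is a rectangle of width $w$, listed row by row, with last row $D\setminus I$. Every rectangle with $N\in\mathcal N$ cells and at least two rows arises from a finite solution.

The usual local conditions along $\m{next}$ and $\m{up}$ now say that the rows form an accepting run of a given nondeterministic Turing machine on a given input, the last configuration being repeated as necessary. These axioms use no inverses. Every solution yields an accepting run, and every accepting run that fits one of the available rectangles yields a finite solution.

With the timeline of Lemma~\ref{lem:line}, arbitrarily large rectangles are available. By Lemma~\ref{lem:wait}, the halting problem therefore reduces to satisfiability in $\K(1,2)$. If we add tautologies that mention the inverse of every role, the knowledge base lies in $\K(2,0)$.

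With the timeline of Lemma~\ref{lem:tree}, the knowledge base lies in $\K(0,2)$, and a rectangle with sides $2^{(L-1)/2}$ and $2^{(L+1)/2}$ is available. These sides are doubly exponential in $n$ for \SHOIQ{} and triply exponential for \SROIQ.
\end{proof}

Since $\K(a,b)$ grows with $a$ and $b$, this completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and Related Work}\label{sec:related}

For FoLPs without inverses, the upper bound of \citet{fh} was lowered by \citet{feier}, and \citet{fe} proved \textsc{ExpTime}-completeness. Stable model semantics is also decidable for $\mathcal{ALCI}$ terminologies \citep{ds}. Static analysis of recursive SHACL under the well-founded semantics is decidable for the $\mathcal{ALCIO}$ fragment \citep{oos}. Each of these settings omits at least one of inverses, nominals and counting. \citet{rg} admit all three together with nonmonotonic rules, but their rules are weakly DL-safe.

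That unrestricted two-way FoLPs are undecidable is to be expected from \citet{bp}. What Theorem~\ref{thm:main} adds on this side is the exact threshold. It lies lower than one might guess, because one-way recursion interacts with the ontology even on roles that are never inverted. Lemma~\ref{lem:tree} shows the mechanism: with cardinality bounds, minimality forces one-way roles to be inverses of each other.

The closest predecessor of our Ackermann bounds is due to \citet{cw}. They show that finite satisfiability of two-variable logic with counting and one linear order, or one acyclic relation, is equivalent to Petri net reachability. They also show that two linear orders make the problem undecidable. Their methods concern finite structures with an order on the \emph{elements}. We treat infinite models as well, and our order is on \emph{atoms}. An element may take part in a derivation at many different times, so an answer set in $\K(1,1)$ need not be derivable one element after another.

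\citet{ksvz} and \citet{jlz} obtain decidable extensions of DLs with inverses, nominals and counting by restricted forms of reachability. Reachability corresponds to linear recursion, whereas Example~\ref{ex:trust} is non-linear. Load does not distinguish the two. Our undecidability results therefore do not exclude decidable subclasses of higher load defined by other criteria.

Several of our tools have known sources. Star types, colourings and linear equations over $\mathbb N\cup\{\infty\}$ come from \citet{ph}. The two layers of protected elements in Appendix~\ref{app:hubs} follow the kings and court of \citet{gkv}. The copies introduced there resemble the breakpoint construction of \citet{mh}. The reduction of a fairness condition on infinite runs to reachability follows \citet{jancar} and \citet{data}.

\section{Conclusions and Outlook}\label{sec:concl}

We extended f-hybrid knowledge bases to \SROIQ{} and to rules with inverse roles, and classified satisfiability for every pair of load bounds, over arbitrary and over finite models. There are exactly two maximal decidable classes in this scale, $\K(0,\infty)$ and $\K(1,1)$. Both admit every \SROIQ{} ontology, together with recursive nonmonotonic rules that apply to unnamed individuals.

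Our procedures are designed for worst-case bounds. A goal-directed calculus for $\K(0,1)$ would be the natural next step towards an implementation. We have also not addressed datatypes or data complexity.

\appendix
\section{Proofs}

\subsection{Translation to Basic Programs}\label{app:basic}

We prove Proposition~\ref{prop:basic} in four steps. None of them changes the universe, except for renaming elements.

\emph{Step 1: the ontology.} Write assertions as concept inclusions with nominals. Express irreflexivity of $R$ by $\top\sqsubseteq\neg\exists R.\mathsf{Self}$, and reflexivity by $\top\sqsubseteq\exists r.\mathsf{Self}$ and $r\sqsubseteq R$ with $r$ fresh. Replace the universal role by a fresh role $V$ with $u\circ u^-\sqsubseteq V$ and $\top\sqsubseteq\exists u.\{o\}$. Here $u$ is fresh and $o$ is any constant, fresh only if there is none. Express $\sqcup$, $\forall$ and $\le$ through their duals.

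\emph{Step 2: concepts.} Make all DL predicates free. Give each complex subconcept a predicate, defined by one rule:
\begin{align*}
\top(X)&\gets{} & \{o\}(o)&\gets{}\\
(\neg C)(X)&\gets\naf C(X) & (C\sqcap D)(X)&\gets C(X),D(X)\\
(\exists R.C)(X)&\gets R(X,Y),C(Y) & (\exists R.\mathsf{Self})(X)&\gets R(X,X)
\end{align*}
and $({\ge}m\,R.C)(X)\gets(R(X,Y_i),C(Y_i))_{i\le m},(Y_i\ne Y_j)_{i<j\le m}$. Turn concept inclusions, disjointness axioms and inclusions between simple roles into constraints. Call the union of these rules with $P$ the program $P'$.

The new rules are acyclic, so each concept predicate gets its DL extension. A rule of $P$ with a DL head now acts as a constraint, and true DL atoms are facts of the reduct. This is exactly the effect of evaluating DL literals in Definition~\ref{def:kb}. So the models of the knowledge base correspond to those open answer sets of $P'$ that satisfy the inclusions into non-simple roles.

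\emph{Step 3: constants.} Replace a free rule for an atom $q(\bar t)$ that contains constants by $q(\bar t)\gets q'(\bar t)$, with $q'$ fresh and free. Replace a constraint that contains constants by a rule with a fresh head predicate and a constant-free constraint. Introduce a singleton $o_c$ for each constant $c$, and constraints that make these singletons disjoint. Evaluate inequalities between constants, and replace $Y\ne c$ by $\naf o_c(Y)$.

Now replace each term $s$, $t$ or $t_m$ that is a constant $c$ by its own fresh variable $Y$, and add $o_c(Y)$ to the body. If $Y$ replaces $t$ or $t_m$ and the corresponding $\gamma$ or $\gamma_m$ has no unnegated role, add a fresh free predicate $u$ to it. A non-recursive rule and a constraint then require every element to have a $u$-successor in $o_c$. The applicable ground instances are those of the old rules, extended by true free atoms.

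\emph{Step 4: non-simple roles.} Apart from its free rule, a non-simple role $R$ now occurs only in slots $(\{R\},\delta)$ whose variable is in no inequality. For each such slot, take the automaton $\mathcal A_R$ of (F1), without $\varepsilon$-transitions. Introduce a free predicate $z_q$ for each state $q$, a rule $e(X)\gets R(X,Y),\delta(Y)$ with $e$ fresh, and the constraints
\begin{align*}
&\gets\delta(X),\naf z_q(X) &&\text{for final states }q,\\
&\gets\naf z_q(X),f(X,Y),z_{q'}(Y) &&\text{for transitions }(q,f,q'),\\
&\gets z_{q'}(X),f(X,Y),\naf z_q(Y) &&\text{for transitions }(q,f^-,q'),\\
&\gets z_q(X),\naf e(X) &&\text{for initial states }q.
\end{align*}
An answer set that satisfies the role inclusions extends to the new program: let $z_q(x)$ hold iff some path accepted from $q$ leads from $x$ to an element satisfying $\delta$.

Conversely, take an answer set of the new program, close it under the role inclusions, and drop the new predicates. Only atoms of non-simple roles are added. If $R(x,y)$ is added and $\delta(y)$ holds, then by (F1) and the constraints $x$ already had an $R$-successor satisfying $\delta$. So no rule body becomes satisfiable at a new element. The added atoms are free and never occur negated in a body, so all derivations remain valid. The result is an answer set of the program of Step~3.

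No step adds a recursive literal or merges two existing channels. No step makes an existing channel counted or two-way, and all new channels are uncounted. Hence the final program is in $\K(a,b)$. Only the automata can have more than polynomial size. \qed

\subsection{Soundness Proof}\label{app:sound}

We use a form of the well-supportedness criterion of \citet{fages}.

\begin{lemma}\label{lem:fages}
A set $M$ is an answer set of $P_U$ iff (i) $M$ satisfies $P_U$, (ii) every binary atom of $M$ follows from the unary atoms of $M$, and (iii) there is a well-founded strict partial order on the unary atoms of $M$ such that each follows from smaller ones.
\end{lemma}
\begin{proof}
For an answer set, order atoms by the stage at which they enter the least model of the reduct. Conversely, that least model $M'$ is contained in $M$ by (i), and it contains the free atoms of $M$. We prove $M\subseteq M'$ by induction over the strongly connected components of the dependency graph. Suppose that an atom of component $C$ follows from $E$, and that the atoms of $E$ with predicates in $C$ are in $M'$. Then the atom is in $M'$, since all non-recursive positive atoms in its derivation are free or belong to lower components. Induction along (iii) now covers the unary atoms of $C$, and (ii) covers the binary ones.
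\end{proof}

To prove Proposition~\ref{prop:sound}, let $M$ consist of the atoms given by the types and of all atoms $\ell_\pi(x,\pi(x))$. Let $x\ne y$. By (A1) and (A2), the atoms of a two-way channel between $x$ and $y$, if there are any, are exactly those of one legal edge. The same holds for the atoms of a one-way channel from $x$ to $y$. A binary rule has a positive binary atom in its body, and it inspects only these atoms and the types. So by (S1), which also covers loops, all binary rules and binary constraints hold, and so does condition (ii).

Suppose that the body of a unary rule is true at $x$. Consider a slot, in channel $K$, whose value $y$ is neither $x$ nor the target of a $K$-port of $x$. Then $K$ is two-way and, by (A2), $y$ has a harmless $K$-port to $x$. So the slot is open at $x$. By (S2) and (A1), the targets of $K$-ports of $x$ that fill it reach the threshold. Replace $y$ by one of them. If $K$ is counted there are $k$ candidates, so we can avoid the values of all other slots. If $K$ is uncounted, the slot is in no inequality. In either case the body stays true.

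After these replacements, the assignment also satisfies the body in the star of $x$. By (S2) the head is true. The unary constraints hold by (S2) as well, which proves (i).

Finally, map the centre of the star of $x$ to $x$, and each $y_\pi$ to $\pi(x)$. This map preserves types and labels. It is injective on the centre and the neighbours of any one channel, and inequalities compare only slots of the same channel. Hence the derivations of (S3) are valid in $M$. With (A4) this gives (iii). By (A3), the singletons and the goal are interpreted as required. \qed

\subsection{Completeness Proof}\label{app:complete}

To prove Proposition~\ref{prop:complete}, let $(U,M)$ witness satisfiability. The type of $x$ lists its unary predicates by increasing stage in the least model of the reduct, with ties broken arbitrarily. It records the loops of $x$, and declares a slot open iff its fillers at $x$ reach the threshold. For each non-free unary atom, fix a derivation showing that it follows from unary atoms of earlier stages. This derivation consists of one instance of a unary rule and of instances of binary rules on the pairs used by its slots.

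For each slot, select all its fillers at $x$ if it is not open, and as many as the threshold if it is. Select also the slot values other than $x$ in the unary rule instances fixed for the atoms of $x$. Each selection is made in the channel of its slot, and there are at most $n^2$ selections. Give $x$ one $K$-port for each $y$ selected in $K$. Its target is $y$, its type is that of $y$, and its label consists of the roles of $K$ that hold from $x$ to $y$, without inverses if $K$ is one-way. Let $p$ need those atoms of $y$ that the fixed derivation of $p(x)$ uses as recursive unary atoms through slots of $K$.

Lemma~\ref{lem:fages} gives (S1). A body that is true at the centre of the star is true at $x$ in $M$, and fillers were kept up to the threshold. This gives (S2). The fixed derivations can be carried out in the star, which gives (S3). If $p$ needs $q$ through a slot, then this slot contains a recursive literal, and $q$ occurs recursively in the slot or in a binary rule of its channel. This gives (S4).

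Conditions (A1) and (A3) are clear, and the labels of mutual ports in a two-way channel are inverse. If $y$ did not select $x$ in $K$, then every slot of $K$ that $x$ fills at $y$ is open. This gives (A2). Along a dependency, the pair of stage and list position decreases lexicographically, which gives (A4). \qed

\subsection{Small Hub Sets}\label{app:hubs}

We prove Proposition~\ref{prop:hubs}, starting from the assembly of Proposition~\ref{prop:complete}. By (A4) and K\H{o}nig's lemma, every unary atom depends transitively on finitely many atoms. So there is an injective map $t$ from unary atoms to $\mathbb N$ under which each atom is later than those it depends on. Write $t_i(x)$ for the time of the $i$th atom of $x$. Call a channel, and its ports, \emph{heavy} if it is counted and has load at least~2, and \emph{light} otherwise.

\paragraph{Light ports.}
For each type $\tau$ and each $i\le|\tau|$, the \emph{leaders} for $(\tau,i)$ are the $n^3$ elements of type $\tau$ with the least values of $t_i$, or all of them if there are fewer. Let $L$ be the set of all leaders. Let $L'$ consist of $L$ and the targets of the ports of $L$. Both sets have size $2^{\poly(n)}$.

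We change only light loose ports from some $x\notin L'$ to some $y\notin L$. If the channel is uncounted, first replace the port by one duplicate for each predicate $p$ in the list of $x$, and keep in this duplicate only the needs of $p$. The slots of the channel have threshold~1 and are in no inequality, so (S1)--(S4) still hold. If the channel is counted, its load is at most~1 and (S4) applies. In both cases, each port to be changed now serves at most one atom of $x$. Moreover $x$ has at most $n^3$ ports.

Let $i$ be the last position in the list of $y$ that is needed from the port, or $i=1$ if there is none. Since $y\notin L$, there are $n^3$ leaders $z$ for its type and $i$, and all satisfy $t_i(z)<t_i(y)$. Redirect the port to one that is not the target of another port of $x$.

The map $t$ still respects all dependencies, so (A4) holds. As $x\notin L$, (A1) holds too. The new target has no port back to $x$, since $x\notin L'$. Every loose port is harmless, and harmlessness depends only on types and labels. Hence (A2) holds, both for the redirected port and for a port from $y$ that has lost its port back. No pairing is created or destroyed.

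All light loose ports now lead into $L$ or to targets of ports of $L'$. Let $H$ consist of these elements, the instances of the singletons, and one instance of the goal. Then $|H|\le2^{\poly(n)}$. In $\K(1,1)$ there are no heavy ports, so (i) is proved.

\paragraph{Scarce elements.}
Now let $P\in\K(0,\infty)$. Heavy channels are then one-way, and nothing is needed from paired ports. Tag the assembly with hub names $H$ as in Lemma~\ref{lem:glue}, but leave the heavy ports untagged. Conditions (A1) and (A2) concern each channel separately, so that lemma still applies to the light channels. There are $2^{\poly(n)}$ tagged stars.

Take one unknown for each tagged star that occurs a finite, positive number of times. Write down the equations saying that each hub occurs once, and that each kind with finitely many ports has as many as its opposite. The actual multiplicities solve this system. By (F2) they have the form $\mathbf b+\mathbf g$, where the entries of $\mathbf b$ sum to at most $2^{2^{\poly(n)}}$ and $\mathbf g$ solves the homogeneous system.

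Let $Z$ be the set of elements whose tagged star $\sigma$ occurs finitely often and has $\mathbf g_\sigma=0$. Then $H\subseteq Z$ and $|Z|\le2^{2^{\poly(n)}}$. Opposite kinds remain balanced if we add a multiple of $\mathbf g$, or add finitely many elements with stars that occur infinitely often. So any finite collection of new elements with stars occurring outside $Z$ can be added, together with finitely many further ones, and the paired ports can then be matched afresh. This rematching affects no dependency.

\paragraph{Heavy ports.}
The \emph{zone} of a unary atom $\alpha$ is the number of unary atoms $\beta$ of elements of $Z$ with $t(\beta)\le t(\alpha)$. The \emph{class} of an element outside $Z$ consists of its type and the list of the zones of its atoms. There are at most $2^{\poly(n)}(n|Z|+1)^n$ classes. For each class $\kappa$ that occurs, and each position $j$ in its list, let $x_{\kappa,j}$ be the element of class $\kappa$ with the least value of $t_j$.

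Add new elements $\langle\kappa,j,m\rangle$ for $0\le m\le n^3$, called \emph{copies}. Such a copy has the tagged star of $x_{\kappa,j}$, which we call its \emph{original}. Restore the balance as above. Every further new element gets as its original an old element with the same tagged star. Old elements are their own originals.

Let $\pi$ be a heavy port of an element $u$ with original $x$, and let $y$ be the old target $\pi(x)$. If $y\in Z$, put $\pi(u)=y$. Otherwise put $\pi(u)=\langle\kappa',j',m'\rangle$, where $\kappa'$ is the class of $y$ and $j'$ is chosen as follows.
\begin{enumerate}
\item[(1)] If $u$ is a copy $\langle\kappa,j,m\rangle$ and one of its first $j$ atoms needs something from $\pi$, then $j'$ is the last position needed from $\pi$ by these atoms.
\item[(2)] Otherwise $j'$ is the last position in the list of $y$.
\end{enumerate}
There are enough values $m'$ to make the targets distinct from each other and from $u$. Thus (A1)--(A3) hold. The set $Z$ and the copies together form a hub set of doubly exponential size, and only finitely many elements were added.

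It remains to prove (A4). Only atoms of this hub set are needed, so it suffices to give them ranks in $\mathbb N^4$ that decrease lexicographically along dependencies. An atom of an element of $Z$ with zone $\zeta$ gets rank $(\zeta,0,0,0)$. The $i$th atom of $\langle\kappa,j,m\rangle$ gets rank
\[
\bigl(\zeta,\ \varepsilon,\ t_j(x_{\kappa,j}),\ i\bigr),
\]
where $\zeta$ is the $i$th zone of $\kappa$, and $\varepsilon$ is $1$ if $i\le j$ and $2$ otherwise.

Let $\alpha$ depend on $\beta$. Targets were replaced only within their class, so the first components of the two ranks are the zones of a dependency in the old assembly. The first component therefore does not increase, and it strictly decreases if $\alpha$ belongs to an element of $Z$. So let $\alpha$ belong to a copy $\langle\kappa,j,m\rangle$. If $\beta$ belongs to an element of $Z$, the second component decreases. If $\beta$ is the previous atom of the same copy, no component increases and the last one decreases.

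Otherwise $\beta$ belongs to a copy $\langle\kappa',j',m'\rangle$ reached through a heavy port. In case (2), $\alpha$ is not among the first $j$ atoms and $\beta$ is among the first $j'$, so $\varepsilon$ drops from $2$ to $1$. In case (1), the choice of $j'$ ensures that $\varepsilon$ does not increase, and the third component decreases because
\[
t_{j'}(x_{\kappa',j'})\le t_{j'}(y)<t_j(x_{\kappa,j}).
\]
This proves (A4), and with it (ii). \qed

\end{document}
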